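# The Abel-inverse theorem: a short proof, and the correct form of its strong version

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weimann's strong Abel-inverse theorem concerns a form $\Phi$ of top degree on germs of hypersurfaces $V$. It asserts that if the trace of $\Phi$ over the lines $x=ay+b$ is rational in $b$, then $V$ is algebraic of the expected degree and $\Phi$ is rational. We give a short proof of the first conclusion in full generality. The second conclusion is false, already for three concurrent lines. We determine all counterexamples and prove the second conclusion in every other case. The same argument proves the Abel-inverse theorems of Griffiths and of Henkin–Passare for hypersurfaces.

## 1. Introduction

### Setting

Let $n\ge1$. Use affine coordinates $(x,y)\in\mathbb C^n\times\mathbb C\subset\mathbb P^{n+1}$, and write $dx=dx_1\wedge\dots\wedge dx_n$. For $a,b\in\mathbb C^n$, let $L_{a,b}$ be the line $x=ay+b$, and put $\Delta=L_{0,0}$.

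Let $V$ be a finite union of distinct irreducible germs of analytic hypersurfaces at points $P_1,\dots,P_s\in\Delta\cap\mathbb C^{n+1}$. Assume that $V$ meets $\Delta$ properly, with total intersection multiplicity $d$. The germs may be singular or tangent to $\Delta$. Let $\Phi$ be a meromorphic $n$-form on $V$ that is not identically zero on any component.

A generic line near $\Delta$ meets $V$ in $d$ points $p_j(a,b)$. The *trace* of $\Phi$ is
$$\operatorname{Tr}\Phi=\sum_{j=1}^d p_j^*\Phi .$$
It is *rational in $b$* if its coefficients are quotients of elements of $\mathbb C\{a\}[b]$, as in [W1, Remarque 11]. We call $\Phi$ *rational* if it is the restriction of a rational $n$-form on $\mathbb P^{n+1}$.

### Previous results

Griffiths [G], extending work of Lie, Darboux and Saint-Donat, proved that if $\operatorname{Tr}\Phi=0$, then $V$ lies in a hypersurface of degree $d$ and $\Phi$ is rational. See [PP] for an exposition for curves.

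Henkin and Passare [HP] reached the same conclusion when the trace is rational in $(a,b)$. They also treat higher codimension and local extension, which we do not consider. Fabre [F1, F2] studied the question for residual currents using moments, and Kisunko [K] announced a moment approach as well.

The main theorem of Weimann's paper [W1] is the following stronger statement.

> **Statement W** ([W1, Théorème 3]). If $\operatorname{Tr}\Phi$ is rational in $b$, then $V$ lies in an algebraic hypersurface $X$ of degree $d$ with $X\cap\Delta=\{P_1,\dots,P_s\}$, and $\Phi$ is rational.

The only proofs of it that I know are the one in [W1] and its toric adaptation in [W2].

### What is new

**Statement W cannot be proved as it stands, because its last clause is false** (Section 2). The exceptions come from the following forms.

**Definition.** Let $A\subset\mathbb C^{n+1}$ be an affine subspace of codimension two that is disjoint from $\Delta$. Let $\ell,\ell_1,\dots,\ell_e$ be pairwise non-proportional affine functions vanishing on $A$, such that the hyperplanes $\ell_j=0$ define components of $V$. Put $g=\ell_1\cdots\ell_e$, and let $T\neq0$ be a polynomial of degree at most $e-n-2$. In particular, $e\ge n+2$. A *pencil form* is a form equal to
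$$(\log \ell)\,\frac{T\,dx}{\partial_y g}$$
on these $e$ components, with any branch of the logarithm on each, and equal to $0$ on the other components.

**Theorem.** *Suppose that $\operatorname{Tr}\Phi$ is rational in $b$.*

**(A)** *$V$ is the germ along $\Delta$ of an algebraic hypersurface $X$ of degree $d$. In particular, $X\cap\Delta=\{P_1,\dots,P_s\}$.*

**(B)** *$\Phi$ is a rational form plus finitely many pencil forms. In particular, $\Phi$ is rational unless $X$ contains $n+2$ hyperplanes through a common affine subspace of codimension two disjoint from $\Delta$.*

**(C)** *If $\operatorname{Tr}\Phi$ is rational in $(a,b)$, then $\Phi$ is rational, without exception.*

Part (B) is optimal.

**Proposition.** *If $V$ is as in (A), then every sum of a rational form and pencil forms has a trace that is rational in $b$. Statement W fails on every $V$ of the exceptional kind described in (B).*

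Part (A) is the first conclusion of Statement W at full strength. Part (B), the Proposition and the counterexample are new to my knowledge. Part (C) is the theorem of Henkin and Passare, with a new proof.

### Comparison of the proofs

The argument of [W1] uses residue currents, the duality theorem, a dictionary between pairs $(V,\Phi)$ and pairs of polynomials satisfying differential conditions, and several Hankel systems. As described in [W1], the argument of [HP] uses Darboux's lemma and the theorems of Hartogs and Remmert–Stein.

None of these is needed here. One Taylor expansion shows that all moments of $\Phi$ lie in a finite-dimensional vector space over $\mathbb C(x)$. This immediately makes $V$ algebraic. The rest follows by looking at where $\Phi$ branches.

The moments, their generating function and the residue formula for the trace are standard in this subject [G, W1, F2]. Formula (1) below is a form of Lagrange's inversion formula, and it integrates the "shock wave" equations used in [W1]. Lemma 1 is the familiar integration of rational functions, in several variables. No result of the papers cited above is used in the proofs.

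## 2. A counterexample to Statement W

Take $n=1$. For $j=1,2,3$, let $V_j$ be the germ of the line $x+1=jy$ at $(0,1/j)$. Put
$$\Phi|_{V_j}=\varepsilon_j\,d\Big(\frac{\log y}{y}\Big),\qquad(\varepsilon_1,\varepsilon_2,\varepsilon_3)=(1,-2,1).$$
This form is holomorphic and nonzero on each $V_j$, and it is not rational.

The line $L_{a,b}$ meets $V_j$ at $y=(1+b)/(j-a)$. Since $\sum_j\varepsilon_j(j-a)=0$,
$$\sum_j\varepsilon_j\frac{j-a}{1+b}\big(\log(1+b)-\log(j-a)\big)=-\frac{\psi(a)}{1+b},$$
where $\psi(a)=\sum_j\varepsilon_j(j-a)\log(j-a)$ is holomorphic at $0$. Hence
$$\operatorname{Tr}\Phi=\frac{\psi(a)}{(1+b)^2}\,db-\frac{\psi'(a)}{1+b}\,da ,$$
which is rational in $b$.

This refutes Statement W, and also the case of lines in $\mathbb P^2$ of [W2, Theorem 4.1].

The faulty step is [W1, Lemme 4(2)], which claims that the functions $w_l$ of formula (1) below are rational in $b$ for all $l\ge 0$. In the example,
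$$\partial_bw_2=\partial_aw_1=-\frac{\psi''(a)}{1+b},\qquad \psi''(0)=\frac13,$$
so $w_2$ involves $\log(1+b)$.

## 3. Two lemmas on logarithms

Put $K=\mathbb C(x)$. The zero polynomial has degree $-\infty$.

**Lemma 1.** *Let $q\in\mathbb C[x]$ satisfy $q(0)\ne0$, and let $q_1,\dots,q_r$ be its distinct irreducible factors. Let $m$ be a holomorphic germ at $0$ whose partial derivatives of order $k$ all lie in $\mathbb C[x,1/q]$. Then*
$$m=R+\sum_iC_i\log q_i,\qquad R\in K,\quad C_i\in\mathbb C[x],\quad\deg C_i<k .$$

*Proof.* Being an iterated primitive, $m$ continues analytically along every path in $\Omega=\{q\ne0\}$. A loop does not change the derivatives of order $k$, so it adds to $m$ a polynomial of degree less than $k$. This increment is additive in the loop.

The group $H_1(\Omega,\mathbb Z)$ is generated by small loops $\gamma_i$ around the hypersurfaces $q_i=0$. Indeed, every loop bounds a disc in $\mathbb C^n$ transverse to them, and the smooth part of each is connected. Let $2\pi\mathrm i\,C_i$ be the increment of $m$ along $\gamma_i$. Then $R=m-\sum C_i\log q_i$ is single-valued on $\Omega$.

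Since $\deg C_i<k$, the derivatives of $R$ of order $k$ still lie in $\mathbb C[x,1/q]$. Choose $N$ so that $q^N\partial_{x_\nu}^kR$ is a polynomial for every $\nu$. Restrict to a line near $0$ parallel to the $x_\nu$-axis, and compare the Laurent series of $R$ and $\partial^k_{x_\nu}R$ at the zeros of $q$ and at infinity. This shows that $q^NR$ is a polynomial on the line, of degree bounded independently of the line. So the Taylor series of $q^NR$ has bounded degree in each variable, and $R\in K$. ∎

Now let $W\subset\mathbb P^{n+1}$ be an irreducible hypersurface. On a small open subset of $W$, consider a form
$$\phi=\phi_0+\sum_{i\ge1}(\log g_i)\,\phi_i ,$$
where the sum is finite, the $g_i$ are nonzero rational functions on $W$, and the $\phi_i$ are rational $n$-forms on $W$. For a prime divisor $E$ of the normalization of $W$, put
$$\operatorname{var}_E\phi=\sum_{i\ge1}\operatorname{ord}_E(g_i)\,\phi_i .$$

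**Lemma 2.** *The form $\operatorname{var}_E\phi$ depends only on $\phi$, and not on the chosen expression.*

*Proof.* By subtraction we may assume $\phi=0$. On the normalization, the smooth points where all $\phi_i$ and $g_i^{\pm1}$ are regular form a connected set. Within this set, continue the identity $\phi=0$ to the vicinity of a general point of $E$, and then once around $E$. The last loop adds $2\pi\mathrm i\operatorname{var}_E\phi$, which must therefore be $0$. ∎

The *branch locus* of $\phi$ is the union of the images in $W$ of the finitely many $E$ with $\operatorname{var}_E\phi\ne0$. It is empty or of pure dimension $n-1$.

## 4. Proof of (A)

Fix small irreducible representatives of the components of $V$. Let $Q\in\mathbb C\{a\}[b]$ be a common denominator of the coefficients of the trace.

Call a line $L_{a,b}$ near $\Delta$ *good* if it meets $V$ in $d$ distinct points, $\Phi$ is holomorphic at these points, and $Q(a,b)\neq0$. Since $V$ is reduced, the good lines form a dense open subset of a neighbourhood of $\Delta$ in the space of lines.

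Given a good line $L_{a_0,b_0}$, replace $x$ by $x-a_0y-b_0$. This only translates $(a,b)$, so it preserves the hypothesis. In these *adapted coordinates* the good line is $x=0$. Near it, $V$ consists of $d$ disjoint *sheets* $y=y_j(x)$, on which $\Phi=h_j(x)\,dx$ with $h_j$ holomorphic and $h_j\not\equiv0$.

Each component of $V$ contains a sheet. So a meromorphic identity that holds on the sheets holds on $V$.

### Step 1. The moments

Put $m_k=\sum_jh_jy_j^k$. For $|y|$ large,
$$G(x,y):=\sum_{j=1}^d\frac{h_j(x)}{y-y_j(x)}=\sum_{k\ge0}\frac{m_k(x)}{y^{k+1}} .$$

At the point $p_j(a,b)$ we have $dx_\nu-a_\nu\,dy=db_\nu+y\,da_\nu$ and $y=y_j(x)$. Taking the wedge product over $\nu$ gives
$$(1-a\cdot\nabla y_j)\,dx=\bigwedge_{\nu=1}^n(db_\nu+y\,da_\nu).$$
The factor on the left is the $y$-derivative of $y-y_j(ay+b)$. By the residue theorem, the coefficients of $\operatorname{Tr}\Phi$ are therefore $\pm w_0,\dots,\pm w_n$, where
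$$w_l(a,b)=\frac1{2\pi\mathrm i}\oint_{|y|=\rho}y^l\,G(ay+b,y)\,dy=\sum_{\alpha\in\mathbb N^n}\frac{a^\alpha}{\alpha!}\,\partial^\alpha m_{|\alpha|+l}(b).\tag{1}$$
Here $\rho>\max_j|y_j(0)|$ is fixed and $(a,b)$ is small. The second equality comes from Taylor's formula for $m_k(b+ay)$.

Put $q(x)=Q(0,x)$, so that $q(0)\ne0$. By hypothesis, the Taylor coefficients in $a$ of $w_0,\dots,w_n$ lie in $\mathbb C[b,1/q(b)]$. By (1), all derivatives of $m_k$ of order $\max(k-n,0)$ thus lie in $\mathbb C[x,1/q]$. Lemma 1 gives, for every $k$,
$$m_k=R_k+\sum_{i=1}^rC_{ik}\log q_i,\qquad R_k\in K,\quad C_{ik}\in\mathbb C[x],\quad\deg C_{ik}<k-n.\tag{2}$$

### Step 2. $V$ is algebraic

By (2), all the $m_k$ lie in the finite-dimensional $K$-vector space $M=K+\sum_iK\log q_i$ of meromorphic germs. Fix $j$ and write $\prod_{t\ne j}(y-y_t)=\sum_{l<d}c_l(x)y^l$. Then, for every $k\ge 0$,
$$\sum_{l<d}c_l\,m_{k+l}=u\,y_j^k,\qquad\text{where } u=h_j\prod_{t\ne j}(y_j-y_t)\not\equiv0 .$$
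So all powers of $y_j$ lie in the finite-dimensional $K$-vector space $\sum_lu^{-1}c_lM$. Hence $y_j$ is algebraic over $K$.

The Zariski closure $X$ of $V$ is therefore a hypersurface. Let $f$ be its reduced equation and $D$ its degree.

### Step 3. The degree is $d$

Apply Step 1 to a good line that meets $X$ in exactly $D$ distinct affine points, as a generic line does. After scaling $f$, we have $f=\prod_{j=1}^D(y-y_j(x))$ near $x=0$, and the first $d$ sheets are those of $V$. Extend $\Phi$ by zero to the other sheets, that is, put $h_j=0$ for $j>d$.

The product $fG$ is a polynomial in $y$, and it equals $h_j\,\partial_yf$ on the $j$-th sheet for every $j\le D$. Substitute (2) into the series for $G$ and take polynomial parts in $y$. This gives
$$fG=H_0+\sum_{i=1}^rH_i\log q_i ,$$
where $H_0\in K[y]$ and, for $i\ge1$,
$$H_i\in\mathbb C[x,y],\qquad\deg H_i\le D-n-2.\tag{3}$$
The bound holds because each $C_{ik}y^{-k-1}$ has total degree at most $-n-2$.

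Define rational forms $\Phi_i=H_i\,dx/\partial_yf$ on $X$. On all $D$ sheets,
$$\Phi=\Phi_0+\sum_{i=1}^r(\log q_i)\,\Phi_i.\tag{4}$$

Let $W$ be a component of $X$. As $f$ is monic in $y$, the projection $(x,y)\mapsto x$ is finite and surjective on $W\cap\mathbb C^{n+1}$. So a prime divisor of the normalization that is not at infinity projects onto an irreducible hypersurface of $\mathbb C^n$, and at most one $q_i$ vanishes on it. Consequently, on any sheet contained in $W$, the affine part of the branch locus of $\Phi$ is
$$\bigcup_{i\ge1:\ \Phi_i|_W\ne0}W\cap\{q_i=0\}.\tag{5}$$
Each set in this union is nonempty and of pure dimension $n-1$.

Suppose that $W$ contains a sheet with $j>d$. On that sheet $\Phi=0$, so (5) is empty by Lemma 2. Hence $\Phi_i|_W=0$ for all $i\ge1$, and then $\Phi_0|_W=0$ by (4). So $\Phi$ vanishes on every sheet in $W$. But $W$ contains a sheet of $V$, which is a contradiction. Therefore $D=d$.

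Return to the original coordinates. For generic small $x$, the nonzero polynomial $f(x,\cdot)$ vanishes at the $d$ points of $V$ above $x$. Since $f$ has total degree $d$, it is monic of degree $d$ in $y$ up to a constant factor, and it has no other roots. Thus $f$ is a constant times the product of the Weierstrass polynomials of the components of $V$, and $X$ misses the point at infinity of $\Delta$. This proves (A). ∎

## 5. Proof of (B) and (C)

Since $D=d$, every good line now provides an expression (4). Fix a good line $L$, and use only good lines close to it. Their expressions hold on open subsets of the sheets along $L$. By Lemma 2, they all give the same branch loci.

Let $\overline Z\subset\mathbb P^{n+1}$ be the union of the branch loci of $\Phi$ on the $d$ sheets, and put $Z=\overline Z\cap\mathbb C^{n+1}$.

In an expression (4), discard the logarithmic terms with $\Phi_i=0$ on $X$. Let $S_i$ be the union of the affine components of $X$ on which $\Phi_i\ne0$. By (5),
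$$Z=\bigcup_{i\ge 1}S_i\cap\{q_i=0\}.\tag{6}$$
The set $Z$ is fixed, whereas each $\{q_i=0\}$ is a cylinder parallel to the chosen good line. We exploit this by choosing that line's direction generically.

### Proof of (B)

Call $z\in\mathbb C^{n+1}$ a *vertex* of a component $W$ of $X$ if the equation of $W$ is homogeneous in affine coordinates centred at $z$. We use two elementary facts.

- If $z$ is not a vertex, then a generic line through $z$ meets $W$ at an affine point other than $z$. Indeed, the equation restricted to that line has at least two nonzero terms.
- If $z$ is a vertex, then $z+v$ is a vertex exactly when the equation is invariant under translation by $v$. So the vertices form an affine subspace. If its dimension is at least $n-1$, the equation is a binary form, and $W$, being irreducible, is a hyperplane.

On each irreducible component $A$ of $Z$, choose a point $z_A$ outside those vertex spaces that do not contain $A$. Since $\dim Z\le n-1$, a line $\Lambda_A$ through $z_A$ in a generic direction has both of the following properties:

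1. It meets $Z$ only at $z_A$.
2. For each component $W$ of which $z_A$ is not a vertex, it contains an affine point of $W$ other than $z_A$.

Choose a good line near $L$ whose direction has these properties for all $A$, and use its expression (4).

Fix $i\ge1$. By (6), the set $S_i\cap\{q_i=0\}$ contains a component $A$ of $Z$. In the adapted coordinates, $\Lambda_A$ is vertical and $q_i$ does not involve $y$. So $q_i$ vanishes on all of $\Lambda_A$, and (6) gives
$$S_i\cap\Lambda_A\subset Z\cap\Lambda_A=\{z_A\}.$$
By property 2, every component of $S_i$ has $z_A$ as a vertex. By the choice of $z_A$, every point of $A$ is then a vertex of it. So **every component of $S_i$ is a hyperplane containing $A$.**

Write $f=g\tilde g$, where $g=\ell_1\cdots\ell_e$ defines $S_i$. The polynomial $H_i$ vanishes on $\{\tilde g=0\}$, so $H_i=T\tilde g$ with $T\ne0$. By (3), $\deg T\le e-n-2$. Thus
$$\Phi_i=\frac{T\,dx}{\partial_yg}\ \text{ on }S_i,\qquad \Phi_i=0\ \text{ on the other components}.\tag{7}$$

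In particular $e\ge n+2$. So $A$ is the intersection of two distinct hyperplanes, and it is an affine subspace. Its projection to $\mathbb C^n$ is a hyperplane on which the irreducible polynomial $q_i$ vanishes. Hence $q_i$ is an affine function. It is not proportional to any $\ell_j$, because it does not involve $y$.

Finally, $A$ misses $\Delta$. Otherwise $A$ would pass through the base point of the component of $V$ lying in a hyperplane $W\subset S_i$. Continuing (4) around $A$ inside that component would add $2\pi\mathrm i\,\Phi_i|_W\ne0$ to the single-valued form $\Phi$.

So each term $(\log q_i)\Phi_i$ continues to a pencil form on $V$, and (4) holds on $V$ by analytic continuation. ∎

### Proof of (C)

We first show that if the expression just obtained has a logarithmic term, then **the hyperplane at infinity contains a component of $\overline Z$.**

Let $W$ be a hyperplane contained in some $S_i$, and use $x$ as coordinates on $W$. For any $i$ with $W\subset S_i$, the factors of $g$ other than the equation of $W$ restrict on $W$ to nonzero multiples of $q_i$. So (7) reads
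$$\Phi_i|_W=\frac{T_i(x)\,dx}{q_i^{\,e_i-1}},\qquad T_i\neq0,\quad\deg T_i<e_i-1,$$
where $e_i=\deg S_i$. This form has a pole along $q_i=0$ and no other affine pole. The $q_i$ are distinct, so $\sum_{i\ge1}\Phi_i|_W\ne0$.

Each $q_i$ has order $-1$ along the divisor $E$ at infinity of $W$. Hence
$$\operatorname{var}_E\Phi=-\sum_{i\ge1}\Phi_i|_W\ne0,$$
which proves the claim.

Now suppose that the trace is rational in $(a,b)$. It is then a rational form on the Grassmannian of lines. So the preceding arguments apply to the sheets along $L$ in every affine chart containing the $d$ points of $V\cap L$. By Lemma 2, $\overline Z$ does not depend on the chart.

Choose a chart whose hyperplane at infinity contains no component of $\overline Z$. In that chart there can be no logarithmic term, so $\Phi=\Phi_0$ is rational. ∎

## 6. Proof of the Proposition

The trace of a rational form on $X$ is rational, because it is a rational expression symmetric in the $d$ points of $X\cap L_{a,b}$.

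Consider a pencil form $(\log\ell)\,\omega$, where $\omega=T\,dx/\partial_yg$. For $\omega$, the function $G$ of Step 1 is $T/g$, by partial fractions in $y$. For $l\le n$, the integrand in (1) is then $O(|y|^{-2})$ at infinity. Hence $\operatorname{Tr}\omega=0$.

Let $p_j(a,b)$ be the intersection of $L_{a,b}$ with $\{\ell_j=0\}$. For fixed $a$, the functions $p_j^*\ell$ are affine in $b$. They have the same zero set, namely the set of $b$ for which $L_{a,b}$ meets $A$. Their ratios therefore depend only on $a$. They do not vanish at $(a,b)=(0,0)$, because $A$ misses $\Delta$. So
$$p_j^*\log\ell=p_1^*\log\ell+\lambda_j(a),\qquad \lambda_j\in\mathbb C\{a\}.$$
It follows that
$$\operatorname{Tr}\big((\log\ell)\,\omega\big)=(p_1^*\log\ell)\operatorname{Tr}\omega+\sum_j\lambda_j(a)\,p_j^*\omega=\sum_j\lambda_j(a)\,p_j^*\omega .$$
Each $p_j^*\omega$ is rational, so this trace is rational in $b$.

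If $V$ is of the exceptional kind in (B), take $e=n+2$ and $T=1$. The form $dx+(\log\ell)\,\omega$ is nonzero on every component of $V$. Its trace is rational in $b$, and it is not rational. ∎

## 7. Two remarks

1. **Part (A) needs only one coefficient of the trace.** Suppose only that $w_0$, the coefficient of $db_1\wedge\dots\wedge db_n$, is rational in $b$. Then (1) still gives (2), with the weaker bound $\deg C_{ik}<k$. The degree bounds play no role in the proof of (A).

2. **Griffiths' theorem.** If $\operatorname{Tr}\Phi=0$, then (1) shows directly that each $m_k$ is a polynomial of degree less than $k-n$. No logarithms occur, and Section 3 is not needed. Steps 2 and 3 give $\Phi=H\,dx/\partial_yf$, with polynomials satisfying $\deg f=d$ and $\deg H\le d-n-2$.

## References

[F1] B. Fabre, *Sur la transformation d'Abel–Radon des courants localement résiduels*, arXiv:math/0402240.

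[F2] B. Fabre, *On the Abel–Radon transform of locally residual currents*, arXiv:1002.4211.

[G] P. A. Griffiths, *Variations on a theorem of Abel*, Invent. Math. 35 (1976), 321–390.

[HP] G. Henkin and M. Passare, *Abelian differentials on singular varieties and variations on a theorem of Lie–Griffiths*, Invent. Math. 135 (1999), 297–328.

[K] V. Kisunko, *The converse of Abel's theorem*, preliminary report, AMS meeting abstract 1054-14-22.

[PP] J. V. Pereira and L. Pirio, *An Invitation to Web Geometry*, Springer, 2015; arXiv:1107.0595.

[W1] M. Weimann, *La trace via le calcul résiduel : une nouvelle version du théorème d'Abel inverse, formes abéliennes*, arXiv:math/0405491 (2004). A revised version appeared in Ann. Fac. Sci. Toulouse Math. 16 (2007), 397–424. Numbered references here are to the arXiv version.

[W2] M. Weimann, *Concavity, Abel-transform and the Abel-inverse theorem in smooth complete toric varieties*, arXiv:0705.0247.
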